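# Spin structures on almost-flat manifolds: a proof without cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gąsior, Petrosyan and Szczepański determined when an almost-flat manifold whose holonomy group has a cyclic Sylow 2-subgroup admits a Spin structure. We give a short proof of their theorem directly from the definition of a Spin structure. The elements of odd order form a normal subgroup, both in the holonomy group and in its preimage in $\mathrm{Spin}(n)$. Dividing by them leaves a double cover of a cyclic group. This cover is either split or cyclic, and these are the two cases of the theorem.

## 1. The theorem

We first recall the classical facts needed to state the result. By Gromov and Ruh [Gr, Ru], an almost-flat $n$-manifold is an infra-nilmanifold $M=\Gamma\backslash N$. Here $N$ is a connected, simply connected nilpotent Lie group, and $\Gamma=\pi_1(M)$ is a discrete, torsion-free, cocompact subgroup of $N\rtimes C$, with $C\subset\operatorname{Aut}(N)$ compact. The action is $(a,f)x=a\,f(x)$.

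Put $q(a,f)=f$. By Auslander [Au], the *holonomy group* $F=q(\Gamma)$ is finite and $\Lambda=\Gamma\cap N$ is a lattice in $N$.

Let $N=N_1\supset N_2\supset\cdots$ be the lower central series. The groups $\Lambda_i=\Lambda\cap N_i$ form the *adapted lower central series* of $\Lambda$, and $\Lambda_i/\Lambda_{i+1}$ is a full lattice in the vector group $N_i/N_{i+1}$ (see [De, Ch. 1] and [Ra, Ch. II]). Conjugation in $\Gamma$ induces an action $\theta_i$ of $F$ on this lattice. Set
$$\theta=\bigoplus_i\theta_i\colon F\to \mathrm{GL}(n,\mathbb Z).$$

Suppose that $F$ has a cyclic Sylow 2-subgroup $S=\langle t\rangle=C_{2^m}$. By the lemma in Section 3, the elements of odd order in $F$ form a normal subgroup $K$, and $S$ maps isomorphically onto $F/K$. This defines the *projection*
$$\chi\colon\Gamma\xrightarrow{\ q\ }F\longrightarrow F/K=C_{2^m}.$$
Finally, put
$$d=\tfrac12\Big(n-\operatorname{Trace}\big(\theta(t)^{2^{m-1}}\big)\Big).$$
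When $m=0$ we have $t=1$, and we read this as $d=0$.

> **Theorem** (Gąsior–Petrosyan–Szczepański [GPS]). An almost-flat manifold $M$ is orientable if and only if $\det\theta=1$. Suppose that $M$ is orientable and that its holonomy group has a cyclic Sylow 2-subgroup $C_{2^m}$, $m\ge0$.
>
> **(a)** If $d\not\equiv2\pmod 4$, then $M$ has a Spin structure.
>
> **(b)** If $d\equiv2\pmod4$, then $M$ has a Spin structure if and only if the epimorphism $\chi_*\colon\Gamma_{ab}\to C_{2^m}$ factors through a cyclic group of order $2^{m+1}$.

## 2. Previous work and what is new

Flat manifolds with cyclic holonomy were studied by Hiss and Szczepański [HS]. The only earlier proof of the theorem that I know is the one in [GPS]. It passes to the covering manifold with holonomy $S$ and returns to $M$ using the class $w_2$ and injectivity in mod 2 cohomology.

The later classification in dimension four [LPS] quotes this reduction and the supporting propositions of [GPS]. The same reduction is used for flat manifolds in [LP]. Cohomological conditions on the Sylow 2-subgroup also give $\mathrm{Spin}^c$ structures [HHZ].

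The contribution of this note is a simpler proof. **We treat $C_{2^m}$ as a quotient of $F$ rather than as a subgroup.** The elementary lemma that defines $\chi$, applied a second time inside $\mathrm{Spin}(n)$, shows that the Spin double cover of $F$ is pulled back from this quotient (Step 4). There is then no covering manifold to descend from, and every remaining step can be done by hand.

| Task | In [GPS] | Here |
|---|---|---|
| Describe the tangent bundle | Classifying spaces and the Borel construction (Prop. 2.1) | The chain rule |
| Compare it with $\theta$ | Mal'cev bases and character theory (Prop. 2.4) | A block triangular matrix |
| Turn a Spin structure into a homomorphism | $w_2$, $H^2(B\mathrm{SO}(n);\mathbb Z/2)$ and extension classes (Cor. 2.3) | Lifting a section to a double cover |
| Lift an involution | A quoted result (Lemma 2.7) | Squaring $e_1\cdots e_d$ |
| Remove the odd part of $F$ | A covering manifold and mod 2 cohomology (Lemma 2.6) | The lemma that defines $\chi$ |

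The other ingredients are standard, and all are proved below. The lemma is usually attributed to Cayley. The trivialisation in Step 1 appears in [GPS] and [DF]. Step 2 is the usual description of Spin structures on a quotient; see [Fr, Ch. 2], and [Pf] for flat manifolds. For the fact proved in Step 3, see [GG].

## 3. The proof

We use the Clifford algebra model of the double cover $\mathrm{Spin}(n)\to\mathrm{SO}(n)$, whose kernel is $\{\pm1\}$. A product of unit vectors maps to the product of the corresponding reflections. A *Spin structure* is a principal $\mathrm{Spin}(n)$-bundle together with an equivariant double covering of the oriented orthonormal frame bundle. Its existence does not depend on the metric. A *lift* of a homomorphism always means a homomorphism.

**Lemma** (Cayley). *If a finite group $G$ has a cyclic Sylow 2-subgroup $T=\langle g\rangle$, then its elements of odd order form a normal subgroup of index $|T|$.*

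*Proof.* We use induction on $|T|$, the case $T=1$ being clear. If $T\neq1$, left multiplication by $g$ permutes $G$ in an odd number of cycles, each of even length $|T|$. It is therefore an odd permutation. So the elements of $G$ that act by even permutations form a subgroup $H$ of index 2. This subgroup contains every element of odd order and has Sylow 2-subgroup $\langle g^2\rangle$. Apply the induction hypothesis to $H$. Normality holds because conjugation preserves orders. ∎

### Step 1. Frames and orientability

Choose an $F$-invariant inner product on the Lie algebra $\mathfrak n$ of $N$, and an orthonormal basis. Identifying each $f\in F$ with its differential, we have $F\subset\mathrm O(n)$. Left translation gives a metric on $N$ and identifies its orthonormal frame bundle with $N\times \mathrm O(n)$.

An element $\gamma=(a,f)\in\Gamma$ satisfies $\gamma(xy)=\gamma(x)f(y)$. Differentiating at $y=1$ shows that $\gamma$ is an isometry and acts on frames by
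$$\gamma\cdot(x,A)=(\gamma x,\ q(\gamma)A).\tag{1}$$
Hence $M$ is orientable if and only if $F\subset\mathrm{SO}(n)$.

Conjugation by $\gamma$ sends $x\in N$ to $af(x)a^{-1}$, so it induces the same linear map as $f$ on each $N_i/N_{i+1}$. In a suitable basis of $\mathfrak n$, the map $f$ is therefore block triangular with diagonal blocks $\theta_i(f)$. Thus
$$\det f=\det\theta(f),\qquad \operatorname{Trace}f=\operatorname{Trace}\theta(f).\tag{2}$$
This proves the first assertion of the theorem. From now on $M$ is orientable, and $\widetilde F\subset\mathrm{Spin}(n)$ denotes the preimage of $F$.

### Step 2. $M$ has a Spin structure if and only if $q$ lifts to $\widetilde F$

Let $\varepsilon\colon\Gamma\to\widetilde F$ be a lift. By (1), the quotient of $N\times\mathrm{Spin}(n)$ by the action $\gamma\cdot(x,g)=(\gamma x,\varepsilon(\gamma)g)$ is a Spin structure on $M$.

Conversely, pull a Spin structure on $M$ back to $N$. The result is a double cover of $N\times\mathrm{SO}(n)$, with a $\Gamma$-action that covers (1) and commutes with $\mathrm{Spin}(n)$. Since $N$ is simply connected, the section $x\mapsto(x,I)$ lifts to a section $s$. By (1),
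$$\gamma\cdot s(x)=s(\gamma x)\,\varepsilon(\gamma),$$
where $\varepsilon(\gamma)$ is one of the two elements over $q(\gamma)$. By continuity it does not depend on $x$. Applying the formula twice gives $\varepsilon(\gamma\delta)=\varepsilon(\gamma)\varepsilon(\delta)$, so $\varepsilon$ is a lift.

### Step 3. Lifting the generator

Now let $S=\langle t\rangle$ be a Sylow 2-subgroup of $F$, of order $k=2^m$. We claim that $d$ is even and that some $\tau\in\widetilde F$ over $t$ satisfies
$$\tau^k=(-1)^{d/2}.\tag{3}$$

If $m=0$, take $\tau=1$. Otherwise take either element over $t$. By (2), the $(-1)$-eigenspace of the involution $t^{k/2}\in\mathrm{SO}(n)$ has dimension $d$, so $d$ is even. If $e_1,\dots,e_d$ is an orthonormal basis of this eigenspace, then
$$\tau^{k/2}=\pm(e_1e_2)(e_3e_4)\cdots(e_{d-1}e_d).$$
The $d/2$ factors commute and each has square $-1$. This gives (3).

### Step 4. Dividing by the elements of odd order

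The preimage $\widetilde K\subset\widetilde F$ of $K$ has Sylow 2-subgroup $\{\pm1\}$. By the lemma, its elements of odd order form a subgroup $K'$ of index 2. This subgroup is normal in $\widetilde F$, because conjugation preserves $\widetilde K$ and preserves orders. We obtain a commutative square
$$\begin{array}{ccl}
\widetilde F&\longrightarrow&E:=\widetilde F/K'\\
\downarrow&&\downarrow\\
F&\longrightarrow&C_k=F/K.
\end{array}$$
Both vertical maps are two-to-one. Since $-1\notin K'$, the two elements over any $f\in F$ map bijectively to the two elements over $fK$. So $\widetilde F$ is the group of pairs in $F\times E$ with the same image in $C_k$. Lifting $q$ to $\widetilde F$ is therefore the same as lifting $\chi$ to $E$. By Step 2,
$$M\text{ has a Spin structure}\iff \chi\colon\Gamma\to C_k\text{ lifts to }E.$$
Let $\bar\tau$ be the image of $\tau$ in $E$.

**(a)** If $d\not\equiv2\pmod4$, then $\bar\tau^k=1$ by (3). So $t\mapsto\bar\tau$ splits $E\to C_k$, and $\chi$ lifts.

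**(b)** If $d\equiv2\pmod4$, then $\bar\tau^k=-1\ne1$ by (3), so $E=\langle\bar\tau\rangle$ is cyclic of order $2k$. Any two epimorphisms $C_{2k}\to C_k$ differ by an automorphism of $C_{2k}$. Hence $\chi$ lifts to $E$ if and only if it factors through a cyclic group of order $2k=2^{m+1}$. Such a group is abelian, so we may replace $\chi$ by $\chi_*$.

This completes the proof of the theorem. ∎

## 4. Remarks

None of these remarks is used above.

**1. The condition in (b) can also be tested on the Sylow cover.** The proof in [GPS] replaces $\Gamma$ by $\Gamma'=q^{-1}(S)$, on which $\chi=q$. The conditions for $\Gamma$ and $\Gamma'$ are equivalent, again by the sign of a permutation.

Clearly a lift of $\chi$ restricts to $\Gamma'$. Conversely, let $\widetilde\Gamma$ be the group of pairs in $\Gamma\times E$ with the same image in $C_k$. The graph of a lift of $\chi|_{\Gamma'}$ is a subgroup $H\subset\widetilde\Gamma$ of index $2|K|$, and it does not contain the central involution $(1,-1)$. This involution therefore acts on $\widetilde\Gamma/H$ without fixed points. It is a product of $|K|$ transpositions, so it is odd. The elements acting by even permutations thus form a subgroup that maps isomorphically onto $\Gamma$. This subgroup is the graph of a lift of $\chi$.

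**2. The same proof covers non-orientable manifolds.** Replace $\mathrm{Spin}(n)\to\mathrm{SO}(n)$ by $\mathrm{Pin}^\pm(n)\to\mathrm O(n)$, where unit vectors have square $\pm1$. The only change is that $d$ may be odd, and (3) becomes
$$\tau^k=(e_1\cdots e_d)^2=(-1)^{d(d\mp1)/2}.$$
So, if $F$ has a cyclic Sylow 2-subgroup, $M$ has a $\mathrm{Pin}^\pm$ structure if and only if $d(d\mp1)/2$ is even or $\chi_*$ factors through $C_{2^{m+1}}$.
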